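\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathfrak S}
\DeclareMathOperator{\tr}{tr}

\title{On the initial value problem for a noncommutative KP equation\\
and its solution by quasigrammians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The noncommutative KP-I equation is considered for Hermitian matrices of
any size. Its initial value problem is shown to be globally well posed for
arbitrarily large data of finite energy with mild decay in the transverse
variable, and uniqueness holds among all weak solutions of finite energy.
On an open invariant set of data, which includes all small data, the
solution is shown to be a limit, uniformly for all time, of nonsingular
quasigrammians whose constants are found from the data by solving linear
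equations.
\end{abstract}

\section{Introduction}
Many exact solutions are known for the noncommutative
Kadomtsev--Petviashvili equation (ncKP)
\begin{equation}\label{nckp}
(v_t+v_{xxx}+3v_xv_x)_x+3v_{yy}-3[v_x,v_y]=0.
\end{equation}
Quasiwronskian solutions were found by Etingof, Gelfand and Retakh
\cite{EGR}. Gilson and Nimmo \cite{GN} added the quasigrammians
\begin{equation}\label{gram}
v=-2\begin{vmatrix}\Omega&\Rho^\dagger\\ \Theta&\fbox{$0$}\end{vmatrix}
=2\Theta\Omega^{-1}\Rho^\dagger,\qquad \Omega_x=\Rho^\dagger\Theta,
\end{equation}
and verified both families by substitution. Here $\Theta$ and $\Rho$ are
rows of eigenfunctions and adjoint eigenfunctions for the zero solution,
and $\Omega$ is their potential.

Later work has produced a Cole--Hopf transformation for the hierarchy
\cite{DM}, formulae with operator parameters \cite{Sch}, a direct method
for other equations \cite{LSYZ} and, in the work of Blower and Malham
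\cite{BM1,BM2}, a direct linearisation by a Marchenko equation. All of
these constructions start from a chosen solution of a linear system. They
do not tell us whether there is a solution with prescribed initial data,
or whether it is unique. For the scalar KP-I equation these questions are
settled in the energy space \cite{IKT,GM}, but we know of no
well-posedness theorem in which the commutator in \eqref{nckp} is present.

In this paper we answer them for the KP-I form of \eqref{nckp}. Replacing
$y$ by $iy$ and then writing $u=v_x$, $w=v_y$ gives
\begin{equation}\label{kp1}
u_t+u_{xxx}-3w_y+N(u)=0,\qquad w_x=u_y,\qquad N(u)=3(u^2)_x+3i[u,w],
\end{equation}
in which $u$ and $w$ may be taken to be Hermitian $r\times r$ matrices.
The energy space $E$ consists of the Hermitian $u$ with
$u,u_x,w\in L^2(\R^2)$. We fix $\frac12<\sigma\le1$, write
$\langle y\rangle=(1+y^2)^{1/2}$ and put
\[
Z=\{u\in E:\langle y\rangle^\sigma u\in L^2(\R^2)\}.
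\]
Both spaces have their natural Hilbert norms. By a \emph{solution} we mean
a weakly continuous map from a time interval into $E$ which satisfies
\eqref{kp1} in the sense of distributions. The first result is as follows.

\medskip\noindent(A) \emph{For every $r$ and every $u_0\in Z$, equation
\eqref{kp1} has a solution on $\R$ with $u(0)=u_0$. It is the only
solution with these data on any interval containing $0$. It conserves the
$L^2$ norm and the energy \eqref{energy}, it is bounded in $E$, and
$(t,u_0)\mapsto u(t)$ is continuous from $\R\times Z$ to $Z$.}
\medskip

No smallness or spectral condition is imposed, and for $\sigma<1$ the
space $Z$ admits data which decay as slowly as a lump. The second result,
stated precisely as (B) in Section~\ref{sec:gram}, is that on an open
invariant set of data this solution is the limit of an explicit sequence
of quasigrammians \eqref{gram}, with an error bound independent of time.

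Existence follows from a compactness argument, and the main difficulty is
uniqueness. Two solutions with the same data have the same scattering
operator at all times. This operator does not determine a large potential,
but we will show that it determines the high frequencies in terms of the
low ones. The low frequencies are then controlled by Gronwall's
inequality.

\section{Preliminaries}
\subsection{Notation}
We write $\|\cdot\|$ for the $L^2$ norm of a function and for the norm of
an operator, $\dagger$ for the adjoint and $\tau_h$ for translation by $h$
in $x$. Fourier transforms are unitary and $(\xi,\eta)$ is dual to
$(x,y)$, so that $\hat w=\eta\hat u/\xi$. The inner product of
$H=L^2(\R,\mathbb C^r)$ is antilinear in the first argument, and $\HS$ is
the space of Hilbert--Schmidt operators on $H$. The indicator of an
interval $I$ of values of $y$ is $1_I$. Two further spaces are defined by
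the norms
\[
\|q\|_X^2=\iint\frac{|\hat q|^2}{2|\xi|}\,d\xi\,d\eta,\qquad
\|u\|_Y^{4/3}=\int\|u(\cdot,y)\|^{4/3}\,dy .
\]
Constants $C$ may depend on $r$, on $\sigma$ and on bounds for the
potentials under discussion.

\subsection{Inequalities}
For $u\in E$ we have $\partial_y\|u(\cdot,y)\|^2=-2\int\tr(u_xw)\,dx$, so
$\|u(\cdot,y)\|^2\le2\|u_x\|\|w\|$. Together with
$\sup_x|u|^2\le\|u(\cdot,y)\|\|u_x(\cdot,y)\|$, this gives
\begin{equation}\label{sob}
E\subset L^4\cap L^2_yL^\infty_x,\qquad
\iint|u|^3\le C\|u\|^{3/2}\|u_x\|\|w\|^{1/2}.
\end{equation}
Thus $N$ is a continuous quadratic map from $E$ to $L^1\cap L^{4/3}$. Also
$E\subset H^{1/2}(\R^2)$, because $|\eta|^{1/2}\le|\xi|+|\eta/\xi|$. The
function $1/|\xi|$ is integrable on the set $\eta^2<|\xi|<1$ and is at
most $1+\eta^2/\xi^2$ elsewhere. Hence
\begin{equation}\label{inX}
q\in E\ \text{ and }\ \hat q\in L^\infty\quad\Longrightarrow\quad q\in X.
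\end{equation}
Let $\alpha=1-1/(4\sigma)$, so that $\alpha>\frac12$. H\"older's
inequality on $|y|\le\rho$ and on $|y|>\rho$ bounds $\|f\|_Y$ by
$C\rho^{1/4}(\|f\|+\rho^{-\sigma}\|\langle y\rangle^\sigma f\|)$.
Optimising in $\rho$, we obtain
\begin{equation}\label{interp}
\|f\|_Y\le C\|f\|^\alpha\|\langle y\rangle^\sigma f\|^{1-\alpha},\qquad
\|\tau_hu-u\|_Y\le C|h|^\alpha\|u\|_Z .
\end{equation}

Wente's inequality \cite{We,BC}, applied to matrix entries, states that
\[
W(a,b,c)=i\iint\tr\bigl(a(b_xc_y-b_yc_x)\bigr)\quad\text{satisfies}\quad
|W(a,b,c)|\le C\|\nabla a\|\|\nabla b\|\|\nabla c\|
\]
for test functions. So $W$ extends by density to functions with gradient
in $L^2$, taken modulo constants. Integration by parts shows that it is
cyclically symmetric. It is invariant under
$(x,y)\mapsto(\lambda x,y/\lambda)$, and optimising in $\lambda$ gives
\begin{equation}\label{wente}
|W(v,v,v)|\le C(\|v_x\|\|v_y\|)^{3/2}.
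\end{equation}

\subsection{Young integrals}
Let $[a]_{p,I}$ be the $p$-variation of a path $a$ on $I$, that is, the
supremum of $(\sum\|a(y_{j+1})-a(y_j)\|^p)^{1/p}$ over partitions. The
continuous paths of finite $p$-variation on $[-\infty,\infty]$ form a
Banach space $\mathcal V_p$ with norm $\sup\|a\|+[a]_p$. Suppose that
$b\in\mathcal V_2$ takes values in a Banach space and that
$a\in\mathcal V_{4/3}$ takes values in the bounded operators on it. Since
$\frac34+\frac12>1$, Young's theorem \cite{Yo,LCL} shows that the
Stieltjes integral exists and that, for $I=[y_0,y_1]$,
\begin{equation}\label{young}
\Bigl\|\int_Ia\,db-a(y_0)\bigl(b(y_1)-b(y_0)\bigr)\Bigr\|
\le C[a]_{4/3,I}[b]_{2,I}.
\end{equation}
The corresponding statement holds for $\int_I(da)\,b$.

\section{Solutions obtained by compactness}
\subsection{Properties of an arbitrary solution}\label{sec:arb}
A solution is locally bounded in $E$, being weakly continuous, and it
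satisfies
\begin{equation}\label{duh}
\hat u(t)=e^{i\omega t}\hat u_0-\int_0^te^{i\omega(t-t')}
\widehat{N(u)}(t')\,dt',\qquad\omega=\xi^3+3\eta^2/\xi .
\end{equation}
The integral is bounded in $(\xi,\eta)$ because $N(u)\in L^1$. By
\eqref{inX}, the difference of two solutions with the same data lies in
$X$. Likewise $u_0\in X$ implies $u(t)\in X$.

Let $u^\epsilon$ be the convolution of $u$ with a compactly supported
mollifier in $(x,y)$. For a bounded Lipschitz function $a(y)$,
\[
\frac d{dt}\iint a|u^\epsilon|^2=-6\iint a'\tr(u^\epsilon w^\epsilon)
-2\iint a\tr\bigl(u^\epsilon N(u)^\epsilon\bigr).
\]
The last term tends boundedly to zero with $\epsilon$, since $u\in L^4$,
$N(u)\in L^{4/3}$ and $\tr(uN(u))=2(\tr u^3)_x$. Therefore
\begin{equation}\label{weight}
\iint a|u(t)|^2=\iint a|u_0|^2-6\int_0^t\!\iint a'\tr(uw).
\end{equation}
Taking $a=1$ shows that $\|u\|$ is conserved, so $u$ is continuous in
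$L^2$. For $u_0\in Z$ take $a=\min(\langle y\rangle,m)^{2\sigma}$, which
satisfies $|a'|\le2a^{1/2}$, and let $m\to\infty$. It follows that $u$ is
locally bounded in $Z$ and that \eqref{weight} holds for
$a=\langle y\rangle^{2\sigma}$. By \eqref{interp}, $u$ is then continuous
in $Y$.

\subsection{Existence}\label{sec:exist}
For $u\in E$ choose a Hermitian $v$ with $\nabla v=(u,w)$ and define
\begin{equation}\label{energy}
\mathcal H(u)=\tfrac12\|u_x\|^2+\tfrac32\|w\|^2-\iint\tr u^3+W(v,v,v).
\end{equation}
Then \eqref{kp1} reads $u_t=-\delta\mathcal H/\delta v$. By \eqref{sob}
and \eqref{wente}, the cubic terms are at most
$C\|u\|^{3/2}(\|u_x\|+\|w\|)^{3/2}$ in modulus. So bounds for $\|u\|$ and
$\mathcal H(u)$ give a bound in $E$.

The cubic terms converge whenever $u^m\to u$ weakly in $E$ and strongly in
$L^2$. For $\tr u^3$ this follows from \eqref{sob}. For $W$ put
$e=v^m-v$, so that $\|e_x\|\|e_y\|\to0$. Then $W(e,v,v)\to0$ by weak
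convergence and $W(e,e,e)\to0$ by \eqref{wente}. In $W(v,e,e)$ we may
approximate $v$ by a test function $\varphi$, and
$|W(\varphi,e,e)|\le2\sup|\varphi|\,\|e_x\|\|e_y\|\to0$.

Let $Q_m$ be the Fourier projection onto $1/m\le|\xi|\le m$,
$|\eta|\le m$. Replacing $N$ by $Q_mN$ and $u_0$ by $Q_mu_0$ turns
\eqref{kp1} into an ordinary differential equation in $Q_mE$. It conserves
$\|u\|$, and it conserves $\mathcal H$ because $\partial_x^{-1}Q_m$ is
skew. Its solutions $u^m$ are therefore global and uniformly bounded in
$E$, with $u^m_t$ bounded in $H^{-2}$. A subsequence converges weakly in
$E$, locally uniformly in $t$, and hence strongly in $L^2_{\rm loc}$. This
suffices to pass to the limit in $N$, and $Q_m\varphi\to\varphi$ uniformly
for test functions $\varphi$. So the limit $u$ is a global solution. It
conserves $\|u\|$ by Section~\ref{sec:arb}, so $u^m(t)\to u(t)$ in $L^2$.
The cubic terms then converge, and
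\begin{equation}\label{enineq}
\mathcal H(u(t))\le\mathcal H(u_0).
\end{equation}

\section{The scattering operator}\label{sec:scat}
Define
\[
L=i\partial_y+\partial_x^2+u,\qquad
B=4\partial_x^3+6u\partial_x+3u_x-3iw .
\]
For smooth $u,w$ with $w_x=u_y$, a calculation gives
\begin{equation}\label{lax}
[L,B]=-u_{xxx}+3w_y-N(u),
\end{equation}
so that $L$ and $\partial_t+B$ form a Lax pair for \eqref{kp1}. For
Hermitian $u,w$ the operator $B$ is skew. We put $B_0=4\partial_x^3$,
$U(y)=e^{iy\partial_x^2}$ and $V(t)=e^{-tB_0}$.

\subsection{The propagator}\label{sec:prop}
Let $u\in Y$ be Hermitian and $f\in H$. As in \cite{Ya}, we solve $Lg=0$
in the form
\[
g(y)=U(y)\Gamma(y)f,\qquad
\Gamma(y)f=f+i\int_{-\infty}^yU(-y')u(y')g(y')\,dy'.
\]
The Strichartz estimates state that $U(y)$ maps $H$, and the Duhamel
integral maps $L^{8/7}_yL^{4/3}_x$, boundedly into
$L^8_yL^4_x\cap L^\infty_yL^2_x$. Also
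$\|ug\|_{L^{8/7}L^{4/3}}\le\|u\|_Y\|g\|_{L^8L^4}$. We divide $\R$ into
finitely many intervals on which $u$ is small in $Y$ and apply the
contraction principle. This gives a unique $g$, with
$\|g\|_{L^8L^4}\le C\|f\|$, and for a second potential $\tilde u$ it gives
$\|\tilde g-g\|_{L^8L^4}\le C\|\tilde u-u\|_Y\|f\|$. The operators
$\Gamma(y)$ are unitary, by approximation with smooth potentials. The
\emph{scattering operator} is $S=\Gamma(\infty)$.

The increment of $\Gamma$ over $I$ has norm at most $C\|1_Iu\|_Y$. That of
$\tilde\Gamma-\Gamma$ has norm at most
$C\|1_I(\tilde u-u)\|_Y+C\|1_Iu\|_Y\|\tilde u-u\|_Y$. As
$\|1_Iu\|_Y^{4/3}$ is additive in $I$, it follows that
\begin{equation}\label{var}
[\Gamma]_{4/3,I}\le C\|1_Iu\|_Y,\qquad
\|\tilde\Gamma-\Gamma\|_{\mathcal V_{4/3}}\le C\|\tilde u-u\|_Y .
\end{equation}

Two further properties are needed. First, $\Gamma(y)-1$ is compact. To see
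this, replace the explicit factor $u$ in its integral by a test function
$\varphi$, at a cost $C\|u-\varphi\|_Y$ in norm. The resulting operator
factors through the adjoint of the map $f\mapsto\varphi^\dagger U(\cdot)f$
from $H$ to $L^2(\R^2)$. This map is Hilbert--Schmidt on frequencies
$|k|\le\rho$. On $|k|>\rho$ its norm is $O(\rho^{-1/2})$, by Plancherel's
theorem in $y$. It is therefore compact.

Second, let $u\in Z$ and let $g=U(y)\Gamma(y)\Gamma(y_0)^\dagger f$ be the
solution with $g(y_0)=U(y_0)f$. Translating $u$ conjugates $\Gamma$ by
$\tau_h$, so \eqref{interp} and \eqref{var} give
$\|\tau_hg(y)-g(y)\|\le C|h|^\alpha\|f\|_{H^1}$ for $|h|\le1$. Since
$\alpha>\frac12$, Sobolev's inequality yields
\begin{equation}\label{bdd}
\sup_{x,y}|g|\le C\|f\|_{H^1},
\end{equation}
uniformly in $y_0$ and for $u$ in bounded subsets of $Z$.

\subsection{Time evolution}
We now show that every solution with $u_0\in Z$ satisfies
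\begin{equation}\label{St}
S(t)=V(t)S(0)V(-t).
\end{equation}
Form $L$, $B$ and $\Gamma$ from $u^\epsilon(t)$. By \eqref{lax},
$u^\epsilon_t=[L,B]+e_\epsilon$, where
$e_\epsilon=N(u^\epsilon)-N(u)^\epsilon$ tends to zero in $L^1(\R^2)$ for
each $t$, boundedly on compact time intervals. Take Schwartz functions
$f_1,f_2$ and finite $y_1<y_2$. Let $Lg_j=0$ with $g_j(y_j)=U(y_j)f_j$.
For regular $\phi$ we have
$\langle g_2,L\phi\rangle=i\partial_y\langle g_2,\phi\rangle$, and so
\begin{align*}
\frac d{dt}\langle f_2,\Gamma(y_2)\Gamma(y_1)^\dagger f_1\rangle
&=i\int_{y_1}^{y_2}\langle g_2,u^\epsilon_tg_1\rangle\,dy\\
&=\langle Bg_2,g_1\rangle\big|_{y_2}+\langle g_2,Bg_1\rangle\big|_{y_1}
+O(\|e_\epsilon\|_{L^1}).
\end{align*}
By \eqref{bdd} the implied constant is independent of $y_1,y_2,\epsilon$.
In the boundary terms $B$ acts only on the free waves $U(y_j)f_j$. For
fixed $\epsilon$, the coefficients of $B-B_0$ tend boundedly to zero as
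$|y|\to\infty$, uniformly in $x$. We integrate in $t$, let $y_1\to-\infty$
and $y_2\to\infty$, and then let $\epsilon\to0$ using \eqref{var}. The
result is
\[
\frac d{dt}\langle f_2,Sf_1\rangle
=\langle B_0f_2,Sf_1\rangle+\langle f_2,SB_0f_1\rangle .
\]
Hence $\langle V(t)f_2,S(t)V(t)f_1\rangle$ is constant, which is
\eqref{St}.

\subsection{Differences of scattering operators}
Write $K(k,l)$ for the kernel of an operator in Fourier variables. The
Born approximation $\mathcal Bq=\int U(-y)q(y)U(y)\,dy$ has kernel
$\hat q(\xi,\eta)$, where
\begin{equation}\label{shell}
\xi=k-l,\qquad\eta=l^2-k^2,\qquad d\xi\,d\eta=2|\xi|\,dk\,dl .
\end{equation}
So $\mathcal B$ extends to a unitary map from $X$ onto $\HS$, a fact known
in dual form from \cite{OT}. We use it to identify the two spaces.

Multiplication of $q$ by $1_I$ is an orthogonal projection, which we call
$\chi_I$. Restriction of the kernel to $|k|,|l|\le R$ is another, called
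$\Pi_R$. It restricts $\hat q$ to $|\xi|+|\eta/\xi|\le2R$. It is useful to
describe $K\in\HS$ also by the function $\kappa\in L^2(\R^2)$ for which
\begin{equation}\label{kappa}
K(k,k-\xi)=(2\pi)^{-1/2}\int\kappa(s,\xi)e^{iks}\,ds .
\end{equation}
For the kernel in the position variables $(x,z)$, the variable $s$ is
$z-x$. The map $K\mapsto U(-y)KU(y)$ multiplies $K(k,k-\xi)$ by
$e^{i(2k\xi-\xi^2)y}$, and so shifts $s$ by $2\xi y$. In particular,
$\chi_I$ is the restriction of $\kappa$ to $s\in2\xi I$.

For Hermitian $u,\tilde u\in Y$ define unitary operators on $\HS$ by
$\Phi(y)K=\tilde\Gamma(y)^\dagger K\Gamma(y)$, and put
\[
A_{\tilde u,u}\,q=\int_{\R}\Phi(y)\,d\bigl(\chi_{(-\infty,y)}q\bigr),
\qquad q\in X.
\]
By orthogonality, the integrator has $2$-variation $\|\chi_Iq\|_X$ on $I$.
So \eqref{young} and \eqref{var} show that $A_{\tilde u,u}$ is bounded,
and that it is Lipschitz in $(\tilde u,u)$ on bounded subsets of
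$Y\times Y$.

Suppose that $u,\tilde u\in Z$ and $q=\tilde u-u\in X$. By \eqref{sob}, on
bounded intervals we have the ordinary differential equation
$(\tilde\Gamma^\dagger\Gamma)_y=-i\tilde\Gamma^\dagger U(-y)qU(y)\Gamma$.
Integrating gives the identity, familiar in inverse problems,
\begin{equation}\label{diffS}
\tilde S^\dagger S-1=-iA_{\tilde u,u}(\tilde u-u).
\end{equation}

\subsection{High frequencies}
The key fact is that for Hermitian $u\in Y$ of any size, $A=A_{u,u}$
satisfies
\begin{equation}\label{key}
\lim_{R\to\infty}\|(A^\dagger A-1)(1-\Pi_R)\|=0 .
\end{equation}
Call an operator $\Psi$ on $\HS$ \emph{negligible} if
$\|\Psi(1-\Pi_R)\|\to0$. Such operators form a closed subspace, which
contains the compact operators.

We first show that $\chi_ID\chi_J$ is negligible when $D$ is left
multiplication by a compact operator and the intervals $I,J$ lie on
opposite sides of an interval $[a,b]$ with $a<b$. By density, the compact
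operator may be assumed to have a smooth kernel $d(k,k')$ supported in
$|k|,|k'|\le\rho_0$. In the variables \eqref{kappa}, the kernel of $D$ is
\[
\frac1{2\pi}e^{i(\xi'-\xi)s'}\int d(k,k-\xi+\xi')e^{ik(s'-s)}\,dk .
\]
It vanishes unless $|\xi-\xi'|\le2\rho_0$ and is
$O(\langle s-s'\rangle^{-2})$. Fix a large $\rho$ and split the input into
the parts $|\xi'|>\rho$ and $|\xi'|\le\rho$. This splitting commutes with
$\chi_J$ and $\Pi_R$.

For the first part, $\xi$ and $\xi'$ have the same sign. Then $s\in2\xi I$
and $s'\in2\xi'J$ imply
\[
|s-s'|\ge2(b-a)\rho-4\rho_0\max(|a|,|b|).
\]
By Schur's test this part contributes $O(1/\rho)$ to the norm, whatever
$R$ is.

For the second part, $1-\Pi_R$ restricts $k'$ to $|k'|\ge R-\rho$, whereas
$D$ depends only on the values of its argument for $|k|\le\rho_0$. For
fixed $\xi'$, $\chi_J$ is the Fourier multiplier in $k$ given by the
indicator of an interval. Its kernel off the diagonal is at most
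$1/(\pi|k-k'|)$. Estimating its Hilbert--Schmidt norm between these two
ranges, we find a contribution $O((R-\rho-\rho_0)^{-1/2})$.

Letting $R\to\infty$ and then $\rho\to\infty$ proves the claim. The same
conclusion holds for right multiplication, since $K\mapsto K^\dagger$
commutes with $\chi_I$, $\chi_J$ and $\Pi_R$.

Now divide $\R$ into consecutive intervals $I_1,\dots,I_\nu$ of positive
length with $\|1_{I_j}u\|_Y\le C\nu^{-3/4}$. Write $\chi_j=\chi_{I_j}$,
let $\Phi_j$ be the value of $\Phi$ at the left end of $I_j$, and put
$A_\nu=\sum\Phi_j\chi_j$. By \eqref{young} and \eqref{var},
\[
\|(A-A_\nu)q\|_{\HS}\le C\nu^{-3/4}\sum_j\|\chi_jq\|_X
\le C\nu^{-1/4}\|q\|_X .
\]
Because the $\Phi_j$ are unitary,
\[
A_\nu^\dagger A_\nu-1=\sum_{i\ne j}\chi_i(\Phi_i^\dagger\Phi_j-1)\chi_j .
\]
The $\chi_j$ are mutually orthogonal, so the terms with $|i-j|=1$ have a
sum of norm $O(\nu^{-3/4})$. By Section~\ref{sec:prop},
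$(\Phi_i^\dagger\Phi_j-1)K=DK+KD^\dagger+DKD^\dagger$ with $D$ compact,
and $K\mapsto DKD^\dagger$ is compact on $\HS$. Each term with $|i-j|\ge2$
is therefore negligible. Letting $\nu\to\infty$ proves \eqref{key}.

For large $R$, \eqref{key} gives $\|Aq\|_{\HS}\ge\frac12\|q\|_X$ on the
range of $1-\Pi_R$. Since $A$ is bounded, we have obtained constants $R$
and $C$, depending on $u$, such that
\begin{equation}\label{semi}
\|q\|_X\le C\bigl(\|Aq\|_{\HS}+\|\Pi_Rq\|_X\bigr)
\qquad\text{for all }q\in X.
\end{equation}

\section{Uniqueness and continuous dependence}
Let $u$ and $\tilde u$ be solutions with the same data $u_0\in Z$, and put
$q=\tilde u-u$, $p=\tilde w-w$. By Section~\ref{sec:arb}, both solutions
are locally bounded in $Z$ and continuous in $Y$, and $q(t)\in X$. The set
of times at which they agree is closed, so it is enough to prove that
$q(t)=0$ for small $|t|$.

\subsection{Reduction to low frequencies}
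For small $|t|$ the operator $A_{\tilde u(t),u(t)}$ is close to
$A_{u_0,u_0}$, so it satisfies \eqref{semi} with fixed $R$ and $C$. By
\eqref{St} we have $\tilde S(t)=S(t)$, and then \eqref{diffS} gives
$A_{\tilde u,u}q=0$. Hence $\|q\|_X\le C\|\Pi_Rq\|_X$.

We need the same bound in $L^2$. By translation,
$A_{\tau_h\tilde u,\tau_hu}\tau_hq=0$ as well. So by \eqref{interp},
\[
\|A_{\tilde u,u}(\tau_hq-q)\|_{\HS}
=\|(A_{\tilde u,u}-A_{\tau_h\tilde u,\tau_hu})\tau_hq\|_{\HS}
\le C|h|^\alpha\|q\|_X .
\]
Also $\|\Pi_R(\tau_hq-q)\|_X\le2R|h|\|q\|_X$. Applying \eqref{semi} to
$\tau_hq-q$ gives $\|\tau_hq-q\|_X\le C|h|^\alpha\|q\|_X$ for $|h|\le1$.
With $h=2^{-j}$ it follows that
\[
\iint_{2^j\le|\xi|<2^{j+1}}|\hat q|^2\le C\,2^{j(1-2\alpha)}\|q\|_X^2,
\qquad j\ge0 .
\]
This is summable since $\alpha>\frac12$, and the region $|\xi|<1$
contributes at most $2\|q\|_X^2$. Thus
\begin{equation}\label{low}
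\|q(t)\|+\|q(t)\|_X\le C\|\Pi_Rq(t)\|_X .
\end{equation}

\subsection{Evolution of the low frequencies}
From the definition of $\Pi_R$,
\begin{equation}\label{lownorm}
\|\Pi_Rf\|_X^2\le2R\int_{|\xi|\le2R}\ \sup_{|\eta|\le4R^2}
|\hat f(\xi,\eta)|^2\,d\xi .
\end{equation}
We apply this to
\[
N(\tilde u)-N(u)=3(\tilde uq+qu)_x+3i[q,\tilde w]+3i[u,p].
\]
In the range of \eqref{lownorm}, the transforms of the first two terms are
at most $C\|q\|$. The transform of the last is a convolution of $\hat u$
with $\hat p(\xi',\eta')=\eta'\hat q(\xi',\eta')/\xi'$. Evaluating
$\hat u$ and $\hat w$ at $(\xi-\xi',\eta-\eta')$, we have
\[
|\eta'||\hat u|\le|\eta||\hat u|+|\xi-\xi'||\hat w|
\le C(1+|\xi'|)(|\hat u|+|\hat w|).
\]
Let $\mu(\xi)=\|\hat u(\xi,\cdot)\|+\|\hat w(\xi,\cdot)\|$, which is
bounded in $L^2(\R)$. The Cauchy--Schwarz inequality in $\eta'$ gives
\[
\sup_{|\eta|\le4R^2}\bigl|\widehat{[u,p]}(\xi,\eta)\bigr|\le
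C\int\mu(\xi-\xi')\min\Bigl\{\|\hat p(\xi',\cdot)\|,\
(1+|\xi'|^{-1})\|\hat q(\xi',\cdot)\|\Bigr\}\,d\xi' .
\]
The part with $|\xi'|>1$ is at most $C\|q\|$. For $0<\delta<\frac12$, the
integral of the minimum over $|\xi'|<\delta$ is at most
$C\delta^{1/2}\|p\|$. Over $\delta\le|\xi'|\le1$ it is at most
$C|\log\delta|^{1/2}\|q\|_X$. Using $L^2*L^1\subset L^2$, together with
\eqref{duh}, \eqref{low} and the boundedness of $\|p\|$, we find
\[
\|\Pi_Rq(t)\|_X\le C\Bigl|\int_0^t\bigl(\delta^{1/2}
+|\log\delta|^{1/2}\|\Pi_Rq(t')\|_X\bigr)dt'\Bigr| .
\]
Gronwall's inequality bounds the left side by
$C|t|\delta^{1/2}\exp(C|t||\log\delta|^{1/2})$. As in Yudovich's argument
for the Euler equations \cite{Yu}, we now let $\delta\to0$. Then
$\Pi_Rq=0$, and $q=0$ by \eqref{low}.

\subsection{Continuity}
By uniqueness, \eqref{enineq} also holds with the times $0$ and $t$
exchanged, so the energy is conserved. Let $u^m_0\to u_0$ in $Z$ and
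$t_m\to t$, and let $u^m$ now denote the corresponding solutions. The
compactness argument of Section~\ref{sec:exist} and uniqueness show that
$u^m(t_m)\to u(t)$ weakly in $E$. Conservation of $\|u\|$ makes the
convergence strong in $L^2$, so the cubic terms in $\mathcal H$ converge.
Conservation of $\mathcal H$ then makes it strong in $E$.

Finally, take $a=\langle y\rangle^{2\sigma}$ in \eqref{weight}. At each
time $a'u^m$ converges weakly and $w^m$ strongly in $L^2$, both boundedly.
So the weighted norms converge and $u^m(t_m)\to u(t)$ in $Z$. This
completes the proof of (A).

\section{The solution as a limit of quasigrammians}\label{sec:gram}
Let $\pi_+$ and $\pi_-$ restrict a kernel to $k>l$ and $k<l$ respectively,
and define $\mathcal T\Lambda=\pi_+(S\Lambda)$ on $\pi_+\HS$. The $u\in Z$
for which $\mathcal T$ is invertible form an open set. Let $\mathcal O$ be
its connected component containing $0$.

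By \eqref{St}, $\mathcal T$ evolves by unitary equivalence. So by (A),
$\mathcal O$ is invariant under the flow, and by Section~\ref{sec:arb} so
is $\mathcal O\cap X$. The operator $\mathcal T$ is invertible when
$\|S-1\|<1$. Hence $\mathcal O$ contains every $u\in Z$ which is
sufficiently small in $Y$, and every $u\in Z$ with $\int\sup_x|u|\,dy<1$.
By \eqref{inX}, integrable members of $Z$ lie in $X$.

For $u_0\in\mathcal O\cap X$ we will see that
\begin{equation}\label{F}
\Lambda=-\mathcal T^{-1}\pi_+(S-1),\qquad
F=\bigl((1+\Lambda)^\dagger(1+\Lambda)\bigr)^{-1}-1
\end{equation}
are well defined members of $\HS$. Let $h_1,h_2,\dots$ be the orthonormal
Hermite functions, and let $c_{ij}$ be the $r\times r$ blocks of $F$ in
this basis. Put $\theta_j=(U(y)V(t)h_j)I_r$ and
\begin{equation}\label{data}
\Theta=(\theta_1,\dots,\theta_n),\quad\mathbf c=(c_{ij})_{i,j\le n},\quad
\Rho=-\Theta\mathbf c,\quad\Omega=1-\int_x^\infty\Rho^\dagger\Theta\,dx'.
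\end{equation}
Let $v_n$ be the quasigrammian \eqref{gram} formed from \eqref{data}. By
\cite{GN}, it gives an exact solution of \eqref{kp1} wherever $\Omega$ is
invertible. We will show the following.

\medskip\noindent(B) \emph{For $u_0\in\mathcal O\cap X$, every $v_n$ is
Hermitian and nonsingular on $\R^3$. The solution with data $u_0$
satisfies $u-\partial_xv_n=a_n+\partial_xb_n$, where}
\begin{equation}\label{error}
\sup_{t\in\R}\|a_n\|_X+\sup_{y,t\in\R}\int|b_n|\,dx
\le C\Bigl(\sum_{\max(i,j)>n}|c_{ij}|^2\Bigr)^{1/2}.
\end{equation}
\emph{Here $C$ is independent of $n$, and the right side tends to zero as
$n\to\infty$.}

\subsection{The dressing operator}
For $u\in Z$ let $\beta(y)=\int_{-\infty}^yU(-y')u(y')U(y')\,dy'$. By the
Strichartz estimates, this path of bounded operators has norm at most
$C\|u\|_Y$ in $\mathcal V_{4/3}$. So by Young's theorem,
\[
(\mathcal G_uK)(y)=i\pi_-\int_{-\infty}^y(d\beta)K
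-i\pi_+\int_y^\infty(d\beta)K
\]
defines an operator of norm at most $C\|u\|_Y$, linear in $u$, on the
$\HS$-valued paths in $\mathcal V_2$.

For $u\in\mathcal O$ the operator $1-\mathcal G_u$ is invertible. Indeed,
$K=J+K'$ solves $K-\mathcal G_uK=J$ exactly when
\[
dK'=i(d\beta)(J+K'),\qquad\pi_-K'(-\infty)=\pi_+K'(\infty)=0 .
\]
The general solution of the differential equation is
$K'=\Gamma(y)(\Lambda'-\int_{-\infty}^y(d\Gamma^\dagger)J)$, which lies in
$\mathcal V_2$. The boundary conditions become $\Lambda'\in\pi_+\HS$ and
$\mathcal T\Lambda'=\pi_+(S\int_\R(d\Gamma^\dagger)J)$, and these have
exactly one solution.

Call a path $K$ \emph{triangular} if, for each finite $y$, the position
kernel of $U(y)K(y)U(-y)$ is supported in $z\ge x$. In the variables
\eqref{kappa} this says that $K(y)$ is supported in $s\ge2\xi y$.
Triangular paths form a closed subspace, and $\mathcal G_u$ preserves it.
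Indeed, multiplication by $u(x,y')$ does not enlarge the support of a
position kernel, so the integrand at $y'$ is supported in $s\ge2\xi y'$.
Moreover $\xi y'\ge\xi y$ in both terms of $\mathcal G_u$.

The set of $u\in\mathcal O$ for which $(1-\mathcal G_u)^{-1}$ also
preserves this subspace is closed. It is open by a Neumann series, and it
contains $0$. It is therefore all of $\mathcal O$.

Now let $u\in\mathcal O\cap X$. The path
$J=i\pi_-\chi_{(-\infty,y)}\mathcal Bu-i\pi_+\chi_{(y,\infty)}\mathcal Bu$
lies in $\mathcal V_2$ and is triangular. Hence so is
$K=(1-\mathcal G_u)^{-1}J$. It satisfies $dK=i(d\beta)(1+K)$, so that
\[
1+K(y)=\Gamma(y)(1+\Lambda),\qquad\Lambda\in\pi_+\HS,\qquad
S(1+\Lambda)-1\in\pi_-\HS .
\]
Thus $S-1\in\HS$ and $\Lambda$ is given by \eqref{F}. For a square
integrable Volterra kernel the Neumann series converges in $\HS$ to
another such kernel. So $1+\Lambda$ is invertible and $F\in\HS$. Moreover
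$1+F\ge\gamma$, where $\gamma=\|1+\Lambda\|^{-2}\in(0,1]$.

We apply this to $u(t)$ and put $\mathcal K=U(y)K(y)U(-y)$ and
$T=1+\mathcal K$. By \eqref{St}, $\Lambda(t)=V(t)\Lambda(0)V(-t)$. Since
$\Gamma$ is unitary,
\begin{equation}\label{factor}
(T^\dagger T)^{-1}=1+\mathcal F,\qquad
\mathcal F=U(y)V(t)FV(-t)U(-y).
\end{equation}
The kernel of $T(1+\mathcal F)=(T^\dagger)^{-1}$ vanishes for $z>x$. This
gives the Marchenko equation
\begin{equation}\label{glm}
\mathcal K(x,z)+\mathcal F(x,z)
+\int_x^\infty\mathcal K(x,x')\mathcal F(x',z)\,dx'=0,\qquad z>x .
\end{equation}

\subsection{Recovery of the potential}
The kernels are only square integrable, so their restriction to the
diagonal needs justification. We have $iT_y+[\partial_x^2,T]+uT=0$. In
terms of $\psi(x,s,y)=\mathcal K(x,x+s)$ this is
\[
\partial_s(2\psi_x)-u\,\delta(s)=i\psi_y+\psi_{xx}+u\psi .
\]
When paired with a test function of $(x,y)$, the right side lies in
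$L^2(ds)$. Since $\psi=0$ for $s<0$, it follows that $2\psi_x\to u$ in
distributions as $s\to0+$.

Write $V(t)FV(-t)=\mathcal Bf$. By \eqref{shell}, the Fourier transform of
$2\partial_x(\mathcal F(x,x+s))$ in $(x,y)$ is
$i\,\mathrm{sgn}(\xi)e^{-ils}\hat f$, where $l=-(\xi+\eta/\xi)/2$. So this
term is continuous in $s$ with values in $X$, and its norm is
$\|F\|_{\HS}$. The integral in \eqref{glm}, with $z=x+s$, is continuous in
$s$ with values in $L^1(dx)$, and its norm is at most
$\|\mathcal K\|_{\HS}\|F\|_{\HS}$. Letting $s\to0+$, we obtain
\begin{equation}\label{recover}
u=-2\partial_x\bigl(\mathcal F(x,x)\bigr)
-2\partial_x\int_x^\infty\mathcal K(x,x')\mathcal F(x',x)\,dx',
\end{equation}
where the first term denotes the limit in $X$.

\subsection{Finite quasigrammians}
Let $F_n$ be the compression of $F$ to the first $n$ Hermite functions.
Then $1+F_n\ge\gamma$, and the evolution \eqref{factor} gives the kernel
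$\mathcal F_n(x,z)=\Theta(x)\mathbf c\,\Theta(z)^\dagger$. The matrix
$G=\int_x^\infty\Theta^\dagger\Theta$ satisfies $0\le G\le1$, so that
$1+G^{1/2}\mathbf cG^{1/2}\ge\gamma$. Hence $\Omega=1+\mathbf cG$ is
invertible everywhere, and $\Omega^{-1}\mathbf c$ is Hermitian and
bounded. The solution of \eqref{glm} with kernel $\mathcal F_n$ is
\[
\mathcal K_n(x,z)=-\Theta(x)\Omega(x)^{-1}\mathbf c\,\Theta(z)^\dagger .
\]
Thus $v_n=2\mathcal K_n(x,x)$, and $\partial_xv_n$ is given by
\eqref{recover} with $\mathcal F_n,\mathcal K_n$ in place of
$\mathcal F,\mathcal K$.

For fixed $x$, \eqref{glm} is a linear equation in $L^2(x,\infty)$ whose
operator is at least $\gamma$. Solving it and integrating the squared
norms over $x$ gives, for all $y$ and $t$,
\[
\|\mathcal K\|_{\HS},\ \|\mathcal K_n\|_{\HS}\le\gamma^{-1}\|F\|_{\HS},
\qquad
\|\mathcal K-\mathcal K_n\|_{\HS}
\le\bigl(\gamma^{-1}+\gamma^{-2}\|F\|_{\HS}\bigr)\|F-F_n\|_{\HS}.
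\]
Now subtract the two instances of \eqref{recover}. The first terms differ
by $a_n$, with $\|a_n\|_X=\|F-F_n\|_{\HS}$. The second terms differ by
$\partial_xb_n$, with $\int|b_n|\,dx\le C\|F-F_n\|_{\HS}$. This is
\eqref{error}, and (B) is proved.

As a consequence, these solutions disperse. By van der Corput's lemma
$\theta_j=O(|t|^{-1/3})$ uniformly in $x$ and $y$, so
$v_n=O(|t|^{-2/3})$ for each $n$. Since \eqref{error} is uniform in time,
$\sup_{x,y}|\varphi*u(t)|\to0$ as $|t|\to\infty$ for every test function
$\varphi$.

\section{Comparison with the commutative case}
When $r=1$ the commutator and the term $W$ disappear. Global
well-posedness of KP-I was first proved by Molinet, Saut and Tzvetkov
\cite{MST}. It was proved in $E$ by Ionescu, Kenig and Tataru \cite{IKT},
and with unconditional uniqueness by Guo and Molinet \cite{GM}. These last
results need no weight, so (A) is new only for $r\ge2$. Weights in $y$
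were used for the scalar equation in \cite{CIKS}.

The estimates in those papers are made for the nonlinearity $(u^2)_x$. The
commutator has the symbol $\eta_1/\xi_1-\eta_2/\xi_2$, which involves
transverse derivatives and is singular at small $\xi_j$. It already
obstructs the elementary $L^2$ estimate for the difference of two smooth
solutions, where it leaves the term $\iint\tr(q[u,\partial_x^{-1}q_y])$.
For this reason the high frequencies were treated here by the Lax pair.

The use of $S$ and its triangular factors in Section~\ref{sec:gram}
follows the scalar inverse scattering theory of Manakov \cite{Ma} and of
Fokas and Ablowitz \cite{FA}. That theory was made rigorous for small data
by Zhou \cite{Zh}; see \cite{KS} for a survey. The step from
\eqref{factor} to \eqref{glm} is the dressing method of Zakharov and
Shabat \cite{ZS}. In the noncommutative case, \cite{BM1} passes from a
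Marchenko kernel to a solution, whereas here the kernel is constructed
from given data. The proof of (A) does not invert the scattering map at
all. It uses only \eqref{semi}, which holds for potentials of any size.

\section{Conclusions}
We have shown that the Hermitian matrix KP-I equation defines a global
continuous flow on $Z$, with uniqueness among all solutions of finite
energy. On $\mathcal O\cap X$ the quasigrammians of Gilson and Nimmo
approximate this flow uniformly in time, with constants determined by the
initial data.

Two restrictions remain. The weight in $y$ is used to define $S$ and to
obtain $\alpha>\frac12$, and we have not proved uniqueness for data in $E$
alone. Also, although (A) applies to data containing lumps, (B) does not,
since the solutions it describes disperse. An extension of (B) to all data
would have to include the discrete spectrum of $L$.

\begin{thebibliography}{99}
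\bibitem{EGR} P. Etingof, I. Gelfand and V. Retakh, \textit{Math. Res.
Lett.} \textbf{4} 413--425 (1997).
\bibitem{GN} C. R. Gilson and J. J. C. Nimmo, ``On a direct approach to
quasideterminant solutions of a noncommutative KP equation'',
nlin/0701027 (2007).
\bibitem{DM} A. Dimakis and F. M\"uller-Hoissen, ``With a Cole-Hopf
transformation to solutions of the noncommutative KP hierarchy in terms of
Wronski matrices'', nlin/0701052 (2007).
\bibitem{Sch} C. Schiebold, ``Explicit solution formulas for the
matrix-KP'', \textit{Glasgow Math. J.} \textbf{51A} (2009).
\bibitem{LSYZ} S.-H. Li, S.-F. Shen, G.-F. Yu and J.-Y. Zhang, ``A direct
method in noncommutative integrable systems'', arXiv:2506.18661 (2025).
\bibitem{BM1} G. Blower and S. J. A. Malham, ``Direct linearisation of the
non-commutative Kadomtsev--Petviashvili equations'', arXiv:2412.01686
(2024).
\bibitem{BM2} G. Blower and S. J. A. Malham, ``The noncommutative KP
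hierarchy and its solution via descent algebra'', arXiv:2510.01352 (2025).
\bibitem{IKT} A. D. Ionescu, C. E. Kenig and D. Tataru, \textit{Invent.
Math.} \textbf{173} 265--304 (2008).
\bibitem{GM} Z. Guo and L. Molinet, ``On the well-posedness of the KP-I
equation'', arXiv:2404.12364 (2024).
\bibitem{We} H. C. Wente, \textit{J. Math. Anal. Appl.} \textbf{26}
318--344 (1969).
\bibitem{BC} H. Brezis and J.-M. Coron, \textit{Comm. Pure Appl. Math.}
\textbf{37} 149--187 (1984).
\bibitem{Yo} L. C. Young, \textit{Acta Math.} \textbf{67} 251--282 (1936).
\bibitem{LCL} T. Lyons, M. Caruana and T. L\'evy, \emph{Differential
Equations Driven by Rough Paths}, Lecture Notes in Math. 1908, Springer
(2007), Chapter 1.
\bibitem{Ya} K. Yajima, \textit{Comm. Math. Phys.} \textbf{110} 415--426
(1987).
\bibitem{OT} T. Ozawa and Y. Tsutsumi, \textit{Differential Integral
Equations} \textbf{11} 201--222 (1998).
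\bibitem{Yu} V. I. Yudovich, \textit{Zh. Vychisl. Mat. Mat. Fiz.}
\textbf{3} 1032--1066 (1963).
\bibitem{MST} L. Molinet, J.-C. Saut and N. Tzvetkov, \textit{Math. Ann.}
\textbf{324} 255--275 (2002).
\bibitem{CIKS} J. Colliander, A. D. Ionescu, C. E. Kenig and G.
Staffilani, \textit{Discrete Contin. Dyn. Syst.} \textbf{20} 219--258
(2008).
\bibitem{Ma} S. V. Manakov, \textit{Physica D} \textbf{3} 420--427 (1981).
\bibitem{FA} A. S. Fokas and M. J. Ablowitz, \textit{Stud. Appl. Math.}
\textbf{69} 211--228 (1983).
\bibitem{Zh} X. Zhou, \textit{Comm. Math. Phys.} \textbf{128} 551--564
(1990).
\bibitem{KS} C. Klein and J.-C. Saut, ``IST versus PDE, a comparative
study'', arXiv:1409.2020 (2014).
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \textit{Funct. Anal. Appl.}
\textbf{8} 226--235 (1974).
\end{thebibliography}
\end{document}
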